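\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pa}{\mathbf{PA}}
\newcommand{\cltw}{\mathbf{CL12}}
\newcommand{\CLA}[1]{\mathbf{CLA#1}}
\newcommand{\ada}{\mbox{\large$\sqcap$}}
\newcommand{\ade}{\mbox{\large$\sqcup$}}
\newcommand{\seq}{\mathrel{\circ\!\!-}}
\newcommand{\elz}[1]{\lVert #1\rVert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the soundness and completeness\\ of CLA8, CLA9 and CLA10}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Japaridze showed that the clarithmetic $\CLA9$ proves a sentence exactly when Peano arithmetic proves, of some particular machine, that it solves the sentence. He obtained companion characterizations of $\CLA8$ and $\CLA{10}$. We give a short proof of all three theorems, including their clauses on efficient extraction. Machines are replaced by enumerable sets with two closure properties. Soundness then reduces to a few operations on such sets, and completeness to one explicit derivation in the logic $\cltw$. No earlier soundness or completeness theorem of computability logic is used.
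\end{abstract}

\section{Introduction}

Clarithmetics are number theories whose sentences stand for games between a machine and its environment. The three treated here were introduced by Japaridze in \cite{cla8}, a sequel to \cite{cla4,cla5}. All of them extend $\CLA7$, whose axioms are those of Peano arithmetic $\pa$ and the successor axiom $\ada x\ade y(y=x')$. The system $\CLA7$ has two rules. \emph{Logical Consequence} (LC) passes from sentences $E_1,\dots,E_k$ to a sentence $F$ whenever $\cltw$ proves $E_1,\dots,E_k\seq F$. \emph{Induction} passes from $F(0)$ and $F(x)\to F(x')$ to $F(x)$. Here and below, an open formula used as a line of a clarithmetical proof stands for its $\ada$-closure. The additional rules are
\[
\frac{F(x)\sqcup\neg F(x)\qquad\exists xF(x)}{\ade xF(x)}\ \text{(FS)},\qquad
\frac{F(x)\sqcup\neg F(x)}{\exists xF(x)\to\ade xF(x)}\ \text{(IS)},\qquad
\frac{\exists xF(x)}{\ade xF(x)}\ \text{(Constructivization)}.
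\]
In all three $F$ is elementary, and in the last $\exists xF(x)$ is a sentence. Adding Finite Search (FS) to $\CLA7$ gives $\CLA8$. Adding Infinite Search (IS) instead gives $\CLA9$, and adding Constructivization to $\CLA9$ gives $\CLA{10}$.

The central result of \cite{cla8}, its Theorem 4.1, identifies the theorems of $\CLA9$ with the sentences that have a $\pa$-verified solution. Theorems 5.1 and 3.1 there characterize $\CLA{10}$ and $\CLA8$; see also the survey \cite{survey}. The proofs in \cite{cla8}, the only ones known to us, depend on substantial earlier work. For soundness, the soundness theorem of $\cltw$ \cite{lbcs} must be formalized in $\pa$, and Induction is handled by the synchronized simulations of \cite{cla5}. Completeness uses the intensional completeness theorem for $\CLA7$ and informal reasoning about strategies, which rests on the completeness of $\cltw$. For $\CLA8$, the completeness proof of $\CLA6$ is needed as well.

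We use none of these results. Our observation is that a strategy may be replaced by an enumerable set of positions which Environment cannot leave, and within which Machine can move whenever it is losing. Such a set involves no clock and is not consumed by use. Strategies are therefore combined by unions and modus ponens, and a machine is built only once, at the end. In the converse direction, membership in the set is an elementary hypothesis that Environment's moves preserve. No computation history has to be maintained, and the whole derivation can be written down in $\cltw$.

Several ingredients are borrowed. The sets in question are a variant of the familiar winning regions of games, and Lemma \ref{ops}(c) is a positional form of the composition of strategies by interaction and hiding \cite{AJ}. Our treatment of the rule Wait follows the idea of its usual soundness proof. The plan of proving completeness by induction on developments, searching for the machine's next move and checking the result, is Japaridze's \cite{cla8}. So is the padding of literals in Section \ref{c8} \cite{cla4}. Lemma \ref{pr} is a standard argument of constructive arithmetic.

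We begin with $\CLA9$, since the other two theorems are obtained by adjusting its proof.

\section{Technical preliminaries}

We recall the definitions of \cite{cla4} in the form in which they will be used.

\paragraph{Formulas and games.}
Formulas are built from arithmetical literals, including $\top$ and $\bot$, by $\wedge,\vee,\forall,\exists$ and the \emph{choice operators} $\sqcap,\sqcup,\ada,\ade$. Negation is pushed to the atoms by De Morgan's laws, and $A\to B$ means $\neg A\vee B$. The \emph{rank} of a formula is the number of occurrences of choice operators in it, and \emph{elementary} means of rank $0$. We identify numbers with the numerals $0,0',0'',\dots$. An \emph{instance} of a formula or sequent is obtained by substituting numerals for its free variables.

A \emph{surface} occurrence is one outside the scope of every choice operator. The \emph{elementarization} $\elz E$ results from replacing the surface $\sqcup$- and $\ade$-subformulas of $E$ by $\bot$, and the surface $\sqcap$- and $\ada$-subformulas by $\top$. A \emph{$\top$-development} of $E$ replaces one surface $H_0\sqcup H_1$ by some $H_i$, or one surface $\ade xH(x)$ by some $H(t)$. A \emph{$\bot$-development} does the same with $\sqcap,\ada$. For sentences, $t$ is a numeral. Developments lower the rank. Negation interchanges the two kinds, and $\elz{\neg E}=\neg\elz E$.

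In the game represented by a sentence, the legal moves of Machine ($\top$) and Environment ($\bot$) pass to developments of the corresponding kind. The sentence reached in a legal position is its \emph{yield}. Machine wins a legal run iff the final yield has a true elementarization. An illegal run is lost by the first offender. A $\top$-move and a $\bot$-move that are legal in the same position act on disjoint occurrences. Hence they \emph{commute}: each remains legal after the other, and both orders have the same yield.

A machine (HPM) is a Turing machine that can make moves and can read the current position on a \emph{run tape}. Environment's speed is unlimited: at the start, or directly after any move, it may add moves before the machine's next move is recorded. A machine \emph{solves} $X$ if it wins all its plays of $X$.

\paragraph{Arithmetization.}
We use the standard facts \cite{HP} that $\pa$ proves all true $\Sigma_1$ sentences and the defining equations of primitive recursive functions, and that for each $n$ it has a truth definition, with provable Tarski conditions, for elementary sentences with at most $n$ logical operators. For fixed $X$, this gives the natural formula $\mathbb W^X(e)$ saying that machine $e$ solves $X$. That is, the machine is never the first offender, and every legal position at which one of its plays ends has a yield with true elementarization.

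\paragraph{The logic $\cltw$.}
In a sequent $\Delta\seq F$ the order of the antecedent $\Delta$ is immaterial. The rules, read from conclusion to premises, are as follows.
\begin{itemize}
\item \emph{Choose}: replace $F$ by a $\top$-development, or a member of $\Delta$ by a $\bot$-development. Here $t$ is a constant or a variable.
\item \emph{Replicate}: duplicate a member of $\Delta$.
\item \emph{Wait}: there is one premise for each way of replacing $F$ by a $\bot$-development, or a member of $\Delta$ by a $\top$-development, with $t$ a fresh variable. The conclusion must be \emph{stable}: $\elz F$ must follow in classical logic from the elementarizations of the members of $\Delta$.
\end{itemize}
Free variables in these proofs are kept distinct from bound ones, although we write both with the same letters. An \emph{extended} clarithmetical proof has a $\cltw$-proof attached to each application of LC. A single Wait shows that every theorem of $\pa$ is a theorem of $\CLA7$.

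We describe $\cltw$-proofs from the conclusion upward. A $\ada$-prefix of the succedent is removed by Wait. To \emph{query} a member of the antecedent is to Replicate it and instantiate its $\ada$-prefix by Choose. If the copy begins with $\sqcup$ or $\ade$, its elementarization is $\bot$, so Wait applies and supplies an \emph{answer}.

\begin{lemma}\label{struct}
A $\cltw$-provable sequent remains provable if we
{\rm (a)} add a formula $G$ to its antecedent, or
{\rm (b)} delete from its antecedent an elementary formula that follows classically from the other elementary members.
\end{lemma}

\begin{proof}
(a) Use induction on the rank of $G$. Add $G$ throughout the proof, renaming fresh variables if necessary. Stability is preserved. The extra premises required by Wait add a development of $G$ to a provable sequent, so the induction hypothesis provides them.

(b) Elementary members of an antecedent persist upward in a proof. Deleting the formula and its copies throughout therefore preserves stability.
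\end{proof}

\section{CLA9, the theory of sentences with a PA-verified solution}

\begin{theorem}\label{nine}
A sentence $X$ is a theorem of $\CLA9$ iff there is an HPM of which $\pa$ proves that it solves $X$. Such an HPM can be constructed in polynomial time from an extended $\CLA9$-proof of $X$.
\end{theorem}

\subsection{Proof of the soundness part of Theorem \ref{nine}}\label{s9}

Fix an extended proof of $X$, and a bound $n$ on the number of logical operators in each of its formulas. In this subsection only sentences within this bound are considered, so $\pa$ can speak of the truth of their elementarizations. Call $E$ \emph{settled} if $\elz E$ is true. A set $W$ of sentences is \emph{safe} if, for every $E\in W$,
\begin{itemize}
\item[(S1)] all $\bot$-developments of $E$ are in $W$;
\item[(S2)] $E$ is settled, or some $\top$-development of $E$ is in $W$.
\end{itemize}
In particular, the elementary members of a safe set are true.

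The arguments below are carried out in $\pa$, with $\Sigma_1$ sets given by their indices. The only exceptions are the inductions along the fixed proof and its attached $\cltw$-proofs, which just string together finitely many arguments in $\pa$.

\begin{lemma}\label{ops}
{\rm (a)} Any union of safe sets is safe. If $U$ and $V$ are safe $\Sigma_1$ sets, then so are
\begin{itemize}
\item[\rm (b)] $U^+=U\cup\{E:\text{some $\top$-development of $E$ is in }U\}$,
\item[\rm (c)] $V\cdot U=\{B:\text{for some }A\in U,\ (A\to B)\in V\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is immediate, and the sets in (b) and (c) are plainly $\Sigma_1$.

(b) Let $E$ have a $\top$-development $H\in U$, so that (S2) holds for $E$. By commutation, each $\bot$-development of $E$ has a $\top$-development that is a $\bot$-development of $H$, and hence lies in $U$. This gives (S1).

(c) Condition (S1) is inherited from $V$. For (S2), let $B\in V\cdot U$ have no $\top$-development in $V\cdot U$, and take a witness $A$ of least rank. A $\top$-development of $A$ in $U$ would be a witness of smaller rank, by (S1) for $V$. So $A$ is settled. A $\top$-development of $A\to B$ in $V$ cannot change $B$, by assumption. Nor can it change $A$, since (S1) for $U$ would then give a witness of smaller rank. So $A\to B$ is settled too, and therefore $B$ is.
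\end{proof}

\begin{lemma}\label{sets}
From the given proof one can compute an index of a $\Sigma_1$ set $W$ such that $\pa$ proves that $W$ is safe and contains $X$.
\end{lemma}

\begin{proof}
We construct such a set for each line of the proof. A safe set containing the $\ada$-closure of a formula contains all its instances, by (S1). Conversely, if a safe set contains all the instances, we may add the closure and all its partial instantiations, since these have elementarization $\top$. So $\ada$-closures can be ignored. In the case of a rule, let $V$ be the union of the sets constructed for its premises.

\emph{Axioms.} For a Peano axiom $A$, take $\{A\}$. For the successor axiom, take all sentences $\ade y(y=k')$ and $k'=k'$.

\emph{Induction.} Put $V_0=V$ and $V_{k+1}=V\cdot V_k$. The relation $B\in V_k$ is $\Sigma_1$: it says that there is a sequence $A_0,\dots,A_k=B$ with $A_0$ and all $A_i\to A_{i+1}$ in $V$. By induction on $k$, the set $V_k$ is safe and contains all instances of $F(k)$. Take $\bigcup_kV_k$.

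\emph{IS.} Consider any values of the free variables other than $x$. For every $k$, the sentence $F(k)\sqcup\neg F(k)$ lies in $V$ and is unsettled, so one of its disjuncts lies in $V$. Thus $F(k)\in V$ iff $F(k)$ is true. Take the instances of $\exists xF(x)\to\ade xF(x)$, together with the true sentences $\exists xF(x)\to F(k)$ for which $F(k)\in V$. There are no $\bot$-developments. If an instance is unsettled, then some $F(k)$ is true, which gives (S2).

\emph{LC.} Read the constants of the attached $\cltw$-proof as numerals. For each sequent of that proof we construct a safe $\Sigma_1$ set $U$ with the following property:
\begin{quote}
whenever the antecedent of an instance of the sequent is contained in $V$, its succedent is in $U$.
\end{quote}
The set for the last sequent is the one we need.

For Replicate, keep the set of the premise. Do the same for Choose in the antecedent, which is correct by (S1) for $V$. For Choose in the succedent, apply Lemma \ref{ops}(b) to the set of the premise.

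For Wait, let $U_0$ be the union of the sets of the premises. Form $U$ by adding to $U_0$ the succedent $F$ of every instance $\Delta\seq F$ of the conclusion with $\Delta\subseteq V$. The $\bot$-developments of such an $F$ lie in $U_0$, by the premises for the succedent. If all members of $\Delta$ are settled, then so is $F$, by stability. Otherwise some member has a $\top$-development in $V$. The corresponding premise then gives $F\in U_0$, where (S2) already holds.
\end{proof}

Given an index of $W$, let $\mathcal M$ be the machine that works in \emph{rounds} as follows. It reads the run tape, retiring if it meets an illegal move, and computes the yield $E$ of the position. It then searches $W$ for a $\top$-development of $E$, while watching the end of the run tape. If a new move appears, it starts a new round. If the search succeeds, it makes the corresponding move and starts a new round.

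\begin{lemma}\label{machine}
$\pa$ proves, with the index of $W$ as a variable, that if $W$ is safe and contains $X$, then $\mathcal M$ solves $X$.
\end{lemma}

\begin{proof}
As long as Environment plays legally, so does $\mathcal M$, and the yield stays in $W$. For Environment's moves this is (S1). A move of $\mathcal M$ was selected to take an earlier yield $E$ to some $H\in W$, and only $\bot$-moves have been made since. By commutation the move is still legal, and its result is obtained from $H$ by those $\bot$-moves. So the result is in $W$.

A legal run is finite, and the search on its final yield never succeeds. By (S2), that yield is settled.
\end{proof}

Lemmas \ref{sets} and \ref{machine} give soundness. For efficient extraction, write the given proof into a fixed program which first computes $X$ and the index of $W$, and then acts as $\mathcal M$. Producing this program takes polynomial time, however long its preliminary computation may run. That computation terminates, so $\pa$ verifies its outcome.

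\subsection{Proof of the completeness part of Theorem \ref{nine}}\label{c9}

\begin{lemma}\label{pr}
$\CLA7$ proves $\ade y(y=f(\vec x))$ for every primitive recursive function $f$, and $P\sqcup\neg P$ for every primitive recursive predicate $P$.
\end{lemma}

\begin{proof}
Use induction on the definition of $f$, placing the relevant $\pa$-provable equations in the antecedent of each application of LC. Zero and the projections need one Choose, and successor is an axiom. For a composition, query the inner functions, then the outer one, and choose the last answer.

If $f(0,\vec v)=g(\vec v)$ and $f(x',\vec v)=h(x,f(x,\vec v),\vec v)$, apply Induction to $\ade y(y=f(x,\vec v))$. The basis queries $g$. The step has elementarization $\bot\to\bot$, so we may Wait for the value $y$ in its hypothesis. We then query $h$ at $x,y,\vec v$ and choose the answer.

Induction also gives $x=0\sqcup x\ne0$: choose the left disjunct in the basis and the right one in the step. A predicate $f(\vec x)=0$ is decided by querying $f$ and then this test.
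\end{proof}

Fix a sentence $X$. Call a legal position of $X$ \emph{settled} if its yield is. Call a set of legal positions \emph{safe} if it satisfies (S1) and (S2), with extensions by one legal move in place of developments. Suppose that we have an elementary formula $\theta(e)$ and sets $S_e$ of legal positions, $\Sigma_1$ uniformly in $e$, such that
\begin{equation}\tag{$*$}\label{hyp}
\pa\vdash\ \theta(e)\to\text{``$S_e$ is safe and contains the empty position''}.
\end{equation}

The main example takes $\theta$ to be $\mathbb W^X$, and $S_e$ to consist of the legal initial segments of runs generated by machine $e$. Membership is witnessed by a finite computation. To verify \eqref{hyp}, follow such a computation until a given $\Phi\in S_e$ has been spelled. Environment may now make any legal move, which gives (S1). It may also stay silent forever. A solution of $X$ then either moves legally or has already won, which gives (S2).

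A \emph{pattern} $\pi$ is a legal position of $X$ in which the number chosen for a quantifier at the $i$th move is replaced by a variable $y_i$. If that move resolves a connective, $y_i$ is a dummy. There are finitely many patterns. Let $X_\pi(\vec y)$ be the yield of $\pi$, and let $w_\pi(e,\vec y)$ be the $\Sigma_1$ formula ``$\pi(\vec y)\in S_e$''. Let $\rho_1,\dots,\rho_m$ be the patterns extending $\pi$ by one $\top$-move. Let $P_\pi(z,e,\vec y)$ be the primitive recursive predicate saying that $z$ codes an index $i$, a number $y$, and a witness for $w_{\rho_i}(e,\vec y,y)$.

Let $\Gamma$ consist, for all $\pi$, of the $\ada$-closures of
\begin{gather}
\exists zP_\pi\to\ade zP_\pi,\label{search}\\
\neg P_\pi\ \sqcup\ \ade y\,w_{\rho_1}\ \sqcup\dots\sqcup\ \ade y\,w_{\rho_m},\label{check}
\end{gather}
and the $\forall$-closures of
\begin{gather}
\theta\wedge w_\pi\to w_\rho\quad\text{for each $\rho$ extending $\pi$ by one $\bot$-move},\label{env}\\
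\theta\wedge w_\pi\wedge\neg\exists zP_\pi\to\elz{X_\pi},\label{rest}\\
\theta\to w_{\langle\rangle}.\label{start}
\end{gather}
By \eqref{hyp}, $\pa$ proves \eqref{env}--\eqref{start}. By Lemma \ref{pr}, $\CLA7$ proves \eqref{check}: decide $P_\pi$ and, if it holds, read off $i$ and $y$ from $z$. Lemma \ref{pr} and IS give \eqref{search}. Thus all members of $\Gamma$ are theorems of $\CLA9$.

\begin{lemma}\label{derive}
$\cltw$ proves $\Gamma,\ \ade e\,\theta(e)\seq X$.
\end{lemma}

\begin{proof}
We first prove
\begin{equation}\label{claim}
\Gamma,\ \theta,\ w_\pi\seq X_\pi
\end{equation}
by induction on the rank of $X_\pi$. Whenever we apply Wait below, the premises for the $\bot$-developments of $X_\pi$ are provable by the induction hypothesis, \eqref{env} and Lemma \ref{struct}. The members of $\Gamma$ require no premises, being elementary or $\ada$-prefixed. So we need only check stability and follow the answers to our queries.
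\begin{enumerate}
\item Query \eqref{search} at $e,\vec y$. The copy has elementarization equivalent to $\neg\exists zP_\pi$, so the sequent is stable by \eqref{rest}. Apply Wait. The copy becomes the elementary formula $\exists zP_\pi\to P_\pi(z)$, with $z$ fresh.
\item Query \eqref{check} at $z,e,\vec y$, and apply Wait until the answer is complete.
\item If the answer is $\neg P_\pi(z)$, the antecedent again implies $\neg\exists zP_\pi$. The sequent is stable by \eqref{rest}, and one more Wait finishes this branch.
\item If the answer is $w_{\rho_i}(e,\vec y,y)$, Choose the development $X_{\rho_i}(\vec y,y)$. The resulting sequent is provable by the induction hypothesis and Lemma \ref{struct}(a).
\end{enumerate}
This proves \eqref{claim}.

Now let $\pi$ consist of $\bot$-moves only. By \eqref{start}, \eqref{env} and Lemma \ref{struct}(b), we may delete $w_\pi$ from \eqref{claim}. The sequent $\Gamma,\ade e\,\theta\seq X_\pi$ then follows by Wait and induction on the rank of $X_\pi$. It is stable, its premise for the antecedent has just been proved, and its other premises are instances of the induction hypothesis. Take $\pi$ empty.
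\end{proof}

Suppose that $\pa\vdash\mathbb W^X(k)$ for some number $k$. Querying the successor axiom $k$ times, starting from $0$, gives $\CLA9\vdash\ade e\,\mathbb W^X(e)$. Lemma \ref{derive}, applied to the main example, now gives $\CLA9\vdash X$ by LC. This completes the proof of Theorem \ref{nine}.

\section{CLA10, the theory of sentences that PA proves solvable}

\begin{theorem}\label{ten}
A sentence $X$ is a theorem of $\CLA{10}$ iff $\pa\vdash\exists e\,\mathbb W^X(e)$.
\end{theorem}

\subsection{Proof of the soundness part of Theorem \ref{ten}}

Weaken the conclusion of Lemma \ref{sets} to: $\pa$ proves that there \emph{exists} a safe $\Sigma_1$ set containing $X$. The old cases are unchanged, since they transform indices into indices. For Constructivization, argue in $\pa$. The premise $\exists xF(x)$ belongs to a safe set, so it is true. For any $k$ with $F(k)$ true, the set $\{\ade xF(x),F(k)\}$ is safe. Lemma \ref{machine} then gives $\pa\vdash\exists e\,\mathbb W^X(e)$.

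\subsection{Proof of the completeness part of Theorem \ref{ten}}

If $\pa\vdash\exists e\,\mathbb W^X(e)$, then Constructivization gives $\ade e\,\mathbb W^X(e)$. Apply Lemma \ref{derive} to the main example, and use LC.

\section{CLA8, the theory of problems solvable in provably recursive time}

The \emph{background} at a given moment is the greatest size of Environment's moves so far, or $0$ if there are none. A machine \emph{runs in time} $\tau$ if, whenever it moves with background $\ell$, both the size of the move and the number of cycles since the previous move of either player (or the start) are at most $\tau(\ell)$. A function is \emph{provably recursive} if it is computed by a program whose totality $\pa$ proves.

\begin{theorem}\label{eight}
An arithmetical problem is represented by a theorem of $\CLA8$ iff it has a solution running in provably recursive time. From an extended $\CLA8$-proof of $X$ one can construct, in polynomial time, a solution of $X$ and a $\pa$-provably total program for a bound on its running time.
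\end{theorem}

\subsection{Proof of the soundness part of Theorem \ref{eight}}

We need one more classical fact, the reflection theorem \cite{KL}: for every finite set of Peano axioms and every $n$, $\pa$ proves that all sentences with at most $n$ logical operators that are derivable from those axioms are true.

Repeat Section \ref{s9}, now calling $E$ \emph{settled} if $\elz E$ is classically derivable from the Peano axioms occurring in the given proof. By reflection, $\pa$ proves that settled sentences have true elementarizations. Apart from the case of IS, the argument used only this fact, the settledness of those axioms, and closure under classical consequence.

The case of IS is replaced by that of FS. Each instance of $\exists xF(x)$ lies in $V$, so some $F(k)$ is true. One disjunct of $F(k)\sqcup\neg F(k)$ lies in $V$, and it must be $F(k)$. Hence $V^+$ contains all instances of $\ade xF(x)$. We obtain a provably safe $\Sigma_1$ set $W$ containing $X$.

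Being settled is now a $\Sigma_1$ property. Let the search of $\mathcal M$ also look for a derivation showing that $E$ is settled. If it finds one first, $\mathcal M$ idles until Environment moves. This machine still solves $X$, and by (S2) its search halts on every $E\in W$.

Let $D_\ell\subseteq W$ consist of the sentences reachable from $X$ by $\bot$-moves of size at most $\ell$ and by the moves that the search returns. Each step lowers the rank and has finitely many outcomes, so $D_\ell$ is finite and can be computed from $\ell$. By the commutation argument of Lemma \ref{machine}, while the background is at most $\ell$, every legal position of a play has its yield in $D_\ell$. Running the search on all of $D_\ell$, we can therefore compute a bound $b(\ell)$ on the sizes of $\mathcal M$'s moves and on the duration of a round that reads a legal position, idling excluded.

There are at most $r+1$ such rounds, where $r$ is the rank of $X$. Idling ends only when Environment moves, which restarts the count of cycles. Thus $\mathcal M$ runs in time $b_0+(r+1)b(\ell)$, where $b_0$ is the duration of its preliminary computation. The termination of the computation of this bound follows, in $\pa$, from the safety of $W$. Both $\mathcal M$ and the program for the bound are obtained by writing the given proof into fixed programs, which takes polynomial time.

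\subsection{Proof of the completeness part of Theorem \ref{eight}}\label{c8}

Let $\mathcal X$ solve $X$ in provably recursive time $\chi$. Since $\pa$ need not prove this, we pass to another sentence representing the same game. ``Settled'' has its original meaning again.

For an elementary sentence $C$, let $E^C$ result from replacing every literal $L$ of $E$ by $L\vee C$. It has the same legal moves as $E$, and it represents the same game if $C$ is false. Call $E$ \emph{hopeless} if $\elz{E^\top}$ is false. This is decidable from the shape of $E$. A hopeless sentence is unsettled and has a $\top$-development. By monotonicity, $\elz{E^C}$ follows from $\elz E$, and it also follows from $C$ if $E$ is not hopeless.

Let $\Phi$ be a legal position of $X$ with $k$ moves, the greatest of size $\ell$ (with $\ell=0$ if $k=0$). In the \emph{$\Phi$-play} of $\mathcal X$, Environment makes each of its moves in $\Phi$ as soon as the preceding part of $\Phi$ has been spelled, and makes no others. Simulate this play for $(k+1)(2+\max_{j\le\ell}\chi(j))$ cycles. If the run tape then begins with $\Phi$ followed by a legal $\top$-move, let $f(\Phi)$ be that move. Otherwise let $f(\Phi)$ be the least legal $\top$-move if the yield of $\Phi$ is hopeless, and ``pass'' if it is not. The function $f$ is provably recursive.

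Let $S$ be the set of legal positions in which every $\top$-move is the value of $f$ on the preceding part. Let $C$ say that $f$ passes at some unsettled position of $X$ in $S$.

\emph{The sentence $C$ is false.} We show by induction on $\Phi\in S$ that the run of the $\Phi$-play begins with $\Phi$. Suppose this holds for $\Phi$. Since $\mathcal X$ solves $X$ in time $\chi$, there are two possibilities. Either $\mathcal X$ next makes a legal move, which the simulation is long enough to see and which is therefore $f(\Phi)$. Or it never moves again, in which case $\Phi$ is settled and $f$ passes. In both cases the assertion carries over to the one-move extensions of $\Phi$ in $S$. We have also shown that $f$ passes only at settled positions of $S$. So $X^C$ represents the same problem as $X$.

\emph{$\pa$ proves that $S$ is safe for $X^C$.} Condition (S1) is immediate, and so is (S2) where $f$ moves. Where $f$ passes, the yield $E$ in $X$ is not hopeless, and either $\elz E$ or $C$ is true. Hence $\elz{E^C}$ is true.

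Thus \eqref{hyp} holds for $X^C$, with $S_e=S$ and with $e=0$ as $\theta(e)$. By Lemma \ref{derive}, it remains to prove \eqref{search} in $\CLA8$. Provably in $\pa$, the formula $\exists zP_\pi$ says that $\pi(\vec y)\in S$ and $f$ does not pass at $\pi(\vec y)$. As $f$ is provably total, the negation of this is $\pa$-equivalent to $\exists zN_\pi$ for a primitive recursive predicate $N_\pi$. Lemma \ref{pr} and FS give $\ade z(P_\pi\vee N_\pi)$. To prove \eqref{search}, query this theorem and choose the answer for $z$: if $\exists zP_\pi$ holds, then $N_\pi(z)$ fails, so $P_\pi(z)$ holds. Therefore $\CLA8\vdash X^C$.

\subsection{The intensional form}

Suppose that $\pa$ itself proves that $\mathcal X$ solves $X$ in time $\chi$. Then the refutation of $C$ can be carried out in $\pa$, so $S$ is provably safe for $X$. The last paragraph above then gives $\CLA8\vdash X$, which is Theorem 3.2 of \cite{cla8}.

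\end{document}
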